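\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\opt}{OPT}

\title{A Fully Polynomial Approximation Scheme for\\
Hypergraph Connectivity and $k$-Cut Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study connectivity interdiction in hypergraphs of arbitrary rank. Every
hyperedge has a weight and a deletion cost, and a budget is to be spent on
deletions so that the minimum cut becomes as light as possible. The fully
polynomial schemes for graphs list near-minimum cuts under truncated weights,
but a hypergraph can have exponentially many such cuts. Chandrasekaran, Chekuri,
and Zhu (2026) gave a quasi-polynomial approximation scheme and asked whether a
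polynomial or fully polynomial one exists. We give a fully polynomial-time
randomized approximation scheme that never exceeds the budget. It extends to
hypergraph $k$-cut interdiction, where it runs in time
$n^{O(k)}(N/\varepsilon)^{O(1)}$ on inputs of length $N$ with $n$ vertices. For
fixed $k$, we also find an exact optimum in randomized polynomial time whenever
either the weights or the budget are polynomially bounded. The algorithm
combines random contraction under changing truncations with an enumeration step
based on the Sauer--Shelah lemma.
\end{abstract}

\section{Introduction}

The connectivity of a weighted hypergraph is the least total weight of
hyperedges that cross a bipartition of its vertices. In \emph{connectivity
interdiction}, each hyperedge also has a deletion cost, and an attacker with a
limited budget deletes hyperedges to make the connectivity as small as possible.
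Replacing bipartitions by partitions into $k$ parts gives \emph{$k$-cut
interdiction}. In both problems a solution consists of a partition and a choice
of crossing hyperedges to delete. Following Cong and Tian~\cite{CT}, we call the
set of crossing hyperedges the \emph{witness} of the solution.

Once the witness is known, only a knapsack problem remains. In graphs, an
optimal witness can be found in a short list of near-minimum cuts. In
hypergraphs that list can be exponentially long. Can an optimal witness be found
without it?

\paragraph{Previous work}
Zenklusen~\cite{Zen} introduced connectivity interdiction for graphs. He noted
that it contains knapsack, and he obtained a polynomial-time approximation
scheme (PTAS) by a reduction to budgeted minimum cut, a problem solved by Armon
and Zwick~\cite{AZ}. Huang, Obscura Acosta, and
Yingchareonthawornchai~\cite{HOY} gave a fully polynomial scheme (FPTAS), also
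for $k$-cuts. Cong and Tian~\cite{CT} explained this method by Lagrangian
duality and extended it to arbitrary set families. With weights $w$, costs $c$,
a positive optimum, and an optimal multiplier $\lambda$, they show that every
optimal witness is a strict $2$-approximate minimizer of the truncated weights
$w_\lambda=\min\{w,\lambda c\}$. An FPTAS follows when the multiplier can be
computed and these minimizers can be listed in polynomial time.

Such a list is available for hypergraphs of bounded rank~\cite{KK}, but not in
general. For a standard example, take the complete graph with $w=c=1$, and add
one hyperedge containing all $n$ vertices with $w=c=n^2$. For every
$\lambda>0$, all $2^{n-1}-1$ cuts are strict $2$-approximate minimizers of
$w_\lambda$.

Without interdiction, hypergraph $k$-cut is solvable in polynomial time for
fixed $k$~\cite{CXY,CC}. For hypergraph connectivity interdiction,
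Chandrasekaran, Chekuri, and Zhu~\cite[Section~1.2]{CCZ} recently gave a
randomized quasi-polynomial approximation scheme, and a PTAS that may exceed the
budget by a factor $1+\varepsilon$. They left the existence of a PTAS or FPTAS
open. Their schemes use Zenklusen's reduction, which makes
$m^{O(1/\varepsilon)}$ guesses on a hypergraph with $m$ hyperedges. That route
would therefore not give a fully polynomial scheme even with a polynomial-time
algorithm for budgeted hypergraph cuts.

\paragraph{Our contribution}
We answer the question with a fully polynomial-time randomized approximation
scheme (FPRAS), which applies to hypergraph $k$-cut interdiction for every fixed
$k$; see Theorem~\ref{thm:fpras}. It follows from an exact algorithm that is
pseudo-polynomial in just one of the two criteria; see Theorem~\ref{thm:exact}.
Table~\ref{tab:results} summarizes the bounds.

\begin{table}[t]
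\centering\small
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.25\textwidth}
 >{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Interdiction problem & Previous result & This paper\\
\midrule
Hypergraph connectivity
& $1+\varepsilon$ in $m^{O(1/\varepsilon+\log n)}N^{O(1)}$ \cite{CCZ}
& $1+\varepsilon$ in $(N/\varepsilon)^{O(1)}$\newline Theorem~\ref{thm:fpras}\\
\addlinespace
Hypergraph connectivity, unit costs
& exact in $m^{O(\log n)}N^{O(1)}$ \cite{CCZ}
& exact in $N^{O(1)}$\newline Theorem~\ref{thm:exact}\\
\addlinespace
Hypergraph $k$-cut
& for graphs, $1+\varepsilon$ in\newline $\tilde O_k(n^{2k}m^2/\varepsilon)$ \cite{CT}
& $1+\varepsilon$ in $n^{O(k)}(N/\varepsilon)^{O(1)}$\newline Theorem~\ref{thm:fpras}\\
\bottomrule
\end{tabularx}
\caption{Approximation ratios and running times for $n$ vertices, $m$
hyperedges, and input length $N$. All listed algorithms are randomized and stay
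within the budget.}
\label{tab:results}
\end{table}

The exponent must grow linearly with $k$ under the randomized exponential time
hypothesis. Indeed, budget zero and $\varepsilon<1/m$ give minimum $k$-cut in
unweighted graphs, to which the clique problem reduces~\cite{DEFPR,CHKX}. The
absolute constants in our exponents are very large, and we have not tried to
optimize them. On graphs, the algorithms of~\cite{HOY,CT} remain much faster.

The proof has two main ideas. The first concerns large hyperedges. It is hard to
identify a large hyperedge outside the optimal witness, but it is easier to
sample a set $A$ that contains one. If a group of $k-1$ vertices meets every
member of $A$, then it meets the part of the optimal partition that contains
this unknown hyperedge. We record this constraint and contract nothing. When
every group has received a constraint, the Sauer--Shelah lemma leaves only
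polynomially many candidates for the parts.

The second idea concerns the truncation, which has to change as vertices are
merged. Guessing it again in each of logarithmically many rounds would take
superpolynomial time. We instead maintain a set $B$ that approximates the
retained hyperedges of the optimal solution up to weight $t$, and we compute the
truncations from $B$ and $t$. An exchange argument shows that if these
truncations make no progress, then a random group of vertices gives a new
approximation with error $t/4$. This can happen only logarithmically often.

Several ingredients come from earlier work. Truncated weights are used
in~\cite{HOY,CT}. Comparing an optimal partition with one that isolates $k-1$
vertices is the basis of the contraction analyses in~\cite{KS,CXY}. The separate
treatment of large and small hyperedges, with a constant number of guesses per
phase, goes back to Ghaffari, Karger, and Panigrahi~\cite{GKP}. The
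multiobjective algorithms in~\cite{BCX,CCZ} choose their sampling weights from
the degrees of a constant fraction of the vertices. Gupta, Lee, and
Li~\cite{GLL} applied a different VC-type argument to graph $k$-cuts.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:witnesses} proves
the exchange and enumeration lemmas, and Section~\ref{sec:algorithm} combines
them into a sampling algorithm for witnesses. Section~\ref{sec:applications}
derives the exact algorithm and the approximation scheme.

\section{Preliminaries}\label{sec:prelim}

Let $H=(V,E)$ be a hypergraph with $n$ vertices and $m\geq1$ hyperedges, which
we call \emph{edges} from now on. Parallel edges are allowed. The weights $w$
and costs $c$ are positive integers; an edge of weight or cost zero could be
removed in advance. Functions on edges extend to edge sets by summation. We
write $W=w(E)$, and $N\geq n+m$ for the binary length of the input.

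For a partition $P$ of $V$, let $\delta(P)$ be the set of edges that meet at
least two parts. Fix $2\leq k\leq n$. A \emph{solution} is a triple $(P,Q,R)$,
where $P$ has exactly $k$ nonempty parts and $\delta(P)$ is the disjoint union
of the \emph{retained} set $Q$ and the \emph{deleted} set $R$. Its weight is
$w(Q)$, its cost is $c(R)$, and its witness is $\delta(P)$. For an integer
budget $b\geq0$, the $k$-cut interdiction problem is
\begin{equation}\label{eq:problem}
 \opt=\min\{w(Q):(P,Q,R)\text{ is a solution},\ c(R)\leq b\}.
\end{equation}
Connectivity interdiction is the case $k=2$. A solution is \emph{efficient} if
no other solution is at least as good in both weight and cost and strictly
better in one. An optimal solution of least cost is efficient.

For a weight scale $t>0$ and a cost scale $\beta>0$, define
\[
 x_{t,\beta}(e)=\min\{w(e)/t,\ c(e)/\beta\}.
\]
This is the truncated weight with multiplier $t/\beta$, divided by $t$. Sorting
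edges according to the term that attains the minimum shows that
\begin{equation}\label{eq:split}
 x_{t,\beta}(L)\leq\tfrac14
 \quad\Longrightarrow\quad
 L=L^w\sqcup L^c\ \text{ with }\ w(L^w)\leq t/4,\quad c(L^c)\leq\beta/4.
\end{equation}

A \emph{sample of $E'\subseteq E$ at rate $y$} contains each $e\in E'$
independently with probability $1-\exp(-y(e))$. It avoids a given set
$S\subseteq E'$ with probability $\exp(-y(S))$.

The only external result in our proofs is the Sauer--Shelah
lemma~\cite{Sauer,Shelah}: if $\mathcal S\subseteq\{0,1\}^i$ and, on every set
of $q$ coordinates, some pattern is taken by no member of $\mathcal S$, then
$|\mathcal S|\leq\sum_{j<q}\binom ij$. All constants hidden by $O(\cdot)$ are
independent of $k$, and $0<\varepsilon\leq1$.

\section{Efficient witnesses}\label{sec:witnesses}

In this section and the next, fix an efficient solution $(P,Q,R)$ and let
$F=\delta(P)$. This solution appears only in the analysis.

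\subsection{Tuples and exchanges}

The algorithm maintains a partition $\Pi$ of $V$, whose members we call
\emph{blocks}. A \emph{tuple} is a set of $k-1$ distinct blocks. For a tuple
$T$, let $\partial T$ be the set of edges in $\delta(\Pi)$ that meet a block of
$T$, and put
\[
 L_T=\partial T\setminus F,\qquad \sigma_T=1+c(R\setminus\partial T).
\]
In this subsection we assume that $\Pi$ refines $P$. Then $\Pi$ has at least $k$
blocks. The blocks of $T$ and the union of the remaining blocks form a
$k$-partition $P_T$ with $\delta(P_T)=\partial T$. Passing from $P$ to $P_T$
saves the edges of $F\setminus\partial T$ and adds those of $L_T$. Efficiency
limits the saving.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $L_T=L^w\sqcup L^c$ and $Z\subseteq Q\cap\partial T$. If
$c(L^c)+c(Z)<\sigma_T$, then
\[
 w(Q\setminus\partial T)+w(Z)\leq w(L^w).
\]
\end{lemma}
\begin{proof}
Consider the solution $(P_T,Q',R')$ with
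\[
 Q'=\bigl((Q\cap\partial T)\setminus Z\bigr)\cup L^w,\qquad
 R'=(R\cap\partial T)\cup Z\cup L^c.
\]
Costs are integers, so $c(L^c)+c(Z)\leq c(R\setminus\partial T)$ and hence
$c(R')\leq c(R)$. Efficiency gives $w(Q')\geq w(Q)$, which is the claimed
inequality.
\end{proof}

We say that $B\subseteq E$ is \emph{$t$-accurate} if
\[
 w(Q\setminus B)\leq t\qquad\text{and}\qquad w(B\setminus F)\leq t.
\]
There is no condition on $B\cap R$. The next lemma obtains an accurate set from
a tuple whose added edges have small truncated weight. Define
\begin{equation}\label{eq:newB}
 B(T,t,\beta)=\bigl\{e\in\partial T:\ c(e)/\beta\geq\min\{w(e)/t,\ 1/3\}\bigr\}.
\end{equation}

\begin{lemma}[Refinement]\label{lem:refine}
If $\beta\leq\sigma_T$ and $x_{t,\beta}(L_T)\leq1/4$, then $B(T,t,\beta)$ is
$(t/4)$-accurate. If moreover $t\leq1$, then $\partial T=F$.
\end{lemma}
\begin{proof}
Write $B'=B(T,t,\beta)$. An edge $e\in B'\setminus F$ lies in $L_T$, so
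$x_{t,\beta}(e)<1/3$. By~\eqref{eq:newB}, this forces $w(e)/t<1/3$ and
$x_{t,\beta}(e)=w(e)/t$. Summing over these edges gives
$w(B'\setminus F)\leq t/4$.

Split $L_T=L^w\sqcup L^c$ as in~\eqref{eq:split}. Since
$\beta/4+2\beta/3<\sigma_T$, Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:Z}
 w(Q\setminus\partial T)+w(Z)\leq t/4
 \quad\text{for every }Z\subseteq Q\cap\partial T\text{ with }c(Z)\leq2\beta/3.
\end{equation}
Let $Z_0=(Q\cap\partial T)\setminus B'$. Every $e\in Z_0$ satisfies
$c(e)<\beta/3$ and $c(e)/\beta<w(e)/t$. If $c(Z_0)>\beta/3$, take an
inclusion-minimal $Z\subseteq Z_0$ with $c(Z)>\beta/3$. Then $c(Z)<2\beta/3$
and $w(Z)>t/3$, contrary to~\eqref{eq:Z}. Thus~\eqref{eq:Z} applies to $Z_0$
itself and yields $w(Q\setminus B')\leq t/4$.

Now let $t\leq1$. Weights are positive integers, so $L^w=\emptyset$ and
$Q\subseteq\partial T$. With $g=c(R\setminus\partial T)$, we have
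$c(L_T)\leq(g+1)/4$. If $g\geq1$, then $c(L_T)<g$, and the solution
$(P_T,Q,(R\cap\partial T)\cup L_T)$ contradicts efficiency. Hence $g=0$. It
follows that $R\subseteq\partial T$ and $L_T=\emptyset$, so $\partial T=F$.
\end{proof}

\subsection{Colored tuples}

A \emph{state} consists of a partition $\Pi$, a coloring of some of its tuples,
a number $t>0$, and a set $B\subseteq E$. Uncolored tuples are \emph{live}, and
$\mathcal T$ denotes the set of live tuples. The state is \emph{valid} if
\begin{enumerate}
\item[(V1)] $\Pi$ refines $P$;
\item[(V2)] for each color, there is a part of $P$ that contains at least one
block of every tuple of that color;
\item[(V3)] $B$ is $t$-accurate.
\end{enumerate}
Two operations reduce the number of live tuples. Each takes a set
$A\subseteq E$ and leaves $t$ and $B$ unchanged.

The operation $\textsc{Color}(A)$ introduces one new color and assigns it to
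every live tuple $T$ with $A\subseteq\partial T$.

The operation $\textsc{Contract}(A)$ merges, for each $e\in A$ in turn, all
blocks that meet $e$. An \emph{ancestor} of a new tuple is an old tuple obtained
by choosing one old block inside each of its $k-1$ blocks. A new tuple is live
if all its ancestors were live. Otherwise it takes the color of an arbitrary
colored ancestor.

\begin{lemma}\label{lem:operations}
Applied to a valid state, $\textsc{Color}(A)$ preserves validity if
$A\not\subseteq F$, and $\textsc{Contract}(A)$ preserves validity if
$A\cap F=\emptyset$. After $\textsc{Contract}(A)$, the number of live tuples is
at most
\[
 |\mathcal T|-\tfrac12\,\bigl|\{T\in\mathcal T:\partial T\cap A\neq\emptyset\}\bigr|.
\]
\end{lemma}
\begin{proof}
An edge $e\in A\setminus F$ lies inside one part of $P$. Every tuple with
$A\subseteq\partial T$ has a block that meets $e$, and by (V1) this block lies
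in the same part. So the new color satisfies (V2).

Contracting edges outside $F$ preserves (V1). Each new block then lies in the
same part as the old blocks inside it, so inherited colors satisfy (V2).

For the count, give an old live tuple mass $1/2$ if $\partial T$ meets $A$, and
mass $1$ otherwise. A new tuple with an ancestor of mass $1/2$ contains a merged
block, and therefore has at least two ancestors. Thus the ancestors of each new
live tuple have total mass at least $1$. Distinct new tuples have no common
ancestor, which proves the bound.
\end{proof}

When all tuples are colored, the colors nearly determine $P$, even if many
blocks remain.

\begin{lemma}[Enumeration]\label{lem:decode}
Given a state with no live tuple and at most $s$ colors, one can compute a
family of at most $2^s(n+1)^k$ vertex sets in time $2^sn^{O(k)}$. If the state
is valid, the family contains every union of parts of $P$.
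\end{lemma}
\begin{proof}
Try every map $\chi$ from the colors to $\{0,1\}$. For a fixed $\chi$, we list
the $0/1$ labelings of the blocks in which every tuple, of color $j$ say, has a
block labeled $\chi(j)$.

Order the blocks. Let $\mathcal S_i$ be the set of labelings of the first $i$
blocks that satisfy this condition for all tuples among those blocks. Any $k-1$
of these blocks form a tuple of some color $j$, on which the constant pattern
$1-\chi(j)$ is excluded. The Sauer--Shelah lemma gives
$|\mathcal S_i|\leq(n+1)^k$. We obtain $\mathcal S_{i+1}$ by testing both
extensions of every member of $\mathcal S_i$. For each labeling of all blocks
found in this way, output the union of the blocks labeled $1$.

Suppose the state is valid and $U$ is a union of parts of $P$. By (V1), $U$ is a
union of blocks. Set $\chi(j)=1$ exactly when the part given by (V2) for color
$j$ lies in $U$. Labeling the blocks inside $U$ by $1$ and the others by $0$
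satisfies every condition, so $U$ is output.
\end{proof}

\section{The sampling algorithm}\label{sec:algorithm}

We show that one round of computation can, with constant probability, preserve
validity and reduce either $|\mathcal T|$ or $t$ by a constant factor. Set
\[
 \rho=2^{-12},\qquad\gamma=10^{-9}.
\]

\subsection{Computing the cost scale}

Consider a state with $\mathcal T\neq\emptyset$. Let $E_0$ be the set of edges
that belong to $\partial T$ for at most a $\rho$ fraction of the live tuples,
and let $E_1=E\setminus E_0$. These are the small and the large edges of the
current state.

Let $D\subseteq E$ be a set of edges to be ignored; we will use $D=B$ and
$D=\emptyset$. Put $y_\beta(e)=x_{t,\beta}(e)$ for $e\notin D$ and
$y_\beta(e)=0$ for $e\in D$. Define $\beta(D)$ as the least positive integer
$\beta$ such that
\begin{align}
 y_\beta(E_0\cap\partial T)&\leq1/8
   &&\text{for at least $11/12$ of the live tuples $T$, and}\label{eq:small}\\
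 y_\beta(E_1\setminus\partial T)&\leq4
   &&\text{for at least $1/4$ of the live tuples $T$.}\label{eq:large}
\end{align}
Both conditions are preserved when $\beta$ increases, and both hold for
$\beta=8c(E)$. Hence binary search finds $\beta(D)$.

Write $y=y_{\beta(D)}$, and let
\[
 \mathcal X=\{T\in\mathcal T:y(E_1\setminus\partial T)\leq4\},\qquad
 E_2=\{e\in E_1: e\notin\partial T\text{ for at least half of the }T\in\mathcal X\}.
\]
The three \emph{$D$-moves} are the following, with all samples taken at rate $y$:
\begin{enumerate}
\item[(M0)] apply \textsc{Contract} to a sample of $E_0$;
\item[(M1)] apply \textsc{Color} to a sample of $E_1$;
\item[(M2)] apply \textsc{Contract} to a sample of $E_2$.
\end{enumerate}
A move \emph{succeeds} if the new state is valid and has at most
$(1-\gamma)|\mathcal T|$ live tuples.

\begin{lemma}\label{lem:dichotomy}
Suppose the state is valid, and let $\beta^*$ be a positive integer such that
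$y_{\beta^*}(F\setminus\partial T)\leq3$ for at least $1/4$ of the live tuples.
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some $D$-move succeeds with probability at least $\gamma$.
\item[(b)] We have $\beta(D)\leq\beta^*$, and $y(L_T)\leq1/4$ for at least
$11/12$ of the live tuples.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the \emph{gain} of a move as the relative decrease in the number of live
tuples if the new state is valid, and as $0$ otherwise. The gain lies in
$[0,1]$, so an expected gain of at least $2\gamma$ implies (a). We bound gains
using Lemma~\ref{lem:operations}. Let $M=E_1\setminus(E_2\cup F)$.

\emph{Case 1: $y(E_2\setminus F)\geq1/16$.}
The average of $y(E_1\setminus\partial T)$ over $\mathcal X$ is at least
$y(E_2)/2$ and at most $4$, so $y(E_2)\leq8$. The sample in (M2) therefore
avoids $F$ and is nonempty with probability at least
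$\exp(-8)(1-\exp(-1/16))$. Any sampled edge belongs to $\partial T$ for more
than a $\rho$ fraction of the live tuples. The expected gain is at least
\[
 \exp(-8)\bigl(1-\exp(-1/16)\bigr)\rho/2>2\gamma.
\]

\emph{Case 2: $y(M)\geq1/16$.}
Fix $T\in\mathcal X$. If the sample in (M1) avoids $E_1\setminus\partial T$ and
meets $M\cap\partial T$, then the new state is valid and $T$ is colored. These
two events concern disjoint sets of edges. Both occur with probability at least
\[
 \exp(-4)\bigl(1-\exp(-y(M\cap\partial T))\bigr)
 \geq\exp(-4)\,\frac{y(M\cap\partial T)}{y(M)}\,\bigl(1-\exp(-y(M))\bigr),
\]
by concavity. Each edge of $M$ belongs to $\partial T$ for more than half of the
$T\in\mathcal X$, so the fraction on the right has average at least $1/2$ over
$\mathcal X$. Since $|\mathcal X|\geq|\mathcal T|/4$, the expected gain is at
least
\[
 \exp(-4)\bigl(1-\exp(-1/16)\bigr)/8>2\gamma.
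\]

\emph{Case 3: neither of the above.}
Now $y(E_1\setminus F)<1/8$. Together with~\eqref{eq:small}, this gives
$y(L_T)\leq1/4$ for at least $11/12$ of the live tuples. If
$\beta(D)\leq\beta^*$, then (b) holds.

Otherwise let $\beta'=\beta(D)-1\geq\beta^*$. On every edge we have
$y\leq y_{\beta'}\leq y_{\beta^*}$ and $y_{\beta'}\leq2y$. Let $\mathcal A$ be
the set of live tuples with $y_{\beta^*}(F\setminus\partial T)\leq3$. For
$T\in\mathcal A$,
\[
 y_{\beta'}(E_1\setminus\partial T)
 \leq y_{\beta^*}(F\setminus\partial T)+2y(E_1\setminus F)<4.
\]
Thus $\beta'$ satisfies~\eqref{eq:large}, and by the minimality of $\beta(D)$ it
violates~\eqref{eq:small}. Consequently
\begin{equation}\label{eq:degree}
 y(E_0\cap\partial T)>1/16\quad\text{for more than $1/12$ of the live tuples.}
\end{equation}

An edge of $E_0$ belongs to $\partial T$ for at most a $4\rho$ fraction of
$\mathcal A$. Averaging $y(F\setminus\partial T)\leq3$ over $\mathcal A$ gives
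$(1-4\rho)\,y(F\cap E_0)\leq3$, so $y(F\cap E_0)\leq4$. The average of
$y(F\cap E_0\cap\partial T)$ over all live tuples is therefore at most $4\rho$.
By Markov's inequality, this quantity exceeds $1/32$ for at most a
$128\rho=1/32$ fraction of them. In view of~\eqref{eq:degree}, at least a
$1/12-1/32>1/20$ fraction of the live tuples satisfy $y(E_0\cap L_T)\geq1/32$.

The sample in (M0) avoids $F$ with probability at least $\exp(-4)$,
independently of its choices outside $F$. Its expected gain is at least
\[
 \exp(-4)\cdot\tfrac12\cdot\tfrac1{20}\bigl(1-\exp(-1/32)\bigr)>2\gamma.\qedhere
\]
\end{proof}

\subsection{Progress in one round}

We need one more move. The \emph{refinement move} picks a uniformly random live
tuple $T$ and replaces $(t,B)$ by
$\bigl(t/4,\,B(T,t,\beta(\emptyset))\bigr)$. A \emph{round} performs one of seven
moves, chosen uniformly at random: the three $B$-moves, the three
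$\emptyset$-moves, and the refinement move. A round is \emph{good} if it
performs a $B$-move or an $\emptyset$-move that succeeds, or if it starts with
$t>1$ and performs a refinement move that ends in a valid state.

\begin{lemma}\label{lem:round}
Suppose the state is valid, $\mathcal T\neq\emptyset$, and no tuple satisfies
$\partial T=F$. Then the next round is good with probability at least
$\gamma/7$.
\end{lemma}
\begin{proof}
We may assume that no $B$-move or $\emptyset$-move succeeds with probability
$\gamma$ or more. Each application of Lemma~\ref{lem:dichotomy} below then gives
its conclusion (b).

For $i=1,2$, let $\beta_i$ be the least integer such that
$\sigma_T\leq\beta_i$ for at least $i/3$ of the live tuples. Call a live tuple
\emph{low} if $\sigma_T\leq\beta_1$, \emph{middle} if
$\beta_1\leq\sigma_T\leq\beta_2$, and \emph{high} if $\sigma_T\geq\beta_2$.
These classes may overlap, and each contains at least a third of the live
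tuples.

Every low tuple satisfies
\[
 x_{t,\beta_1}\bigl(F\setminus(\partial T\cup B)\bigr)
 \leq\frac{w(Q\setminus B)}t+\frac{c(R\setminus\partial T)}{\beta_1}\leq2.
\]
Apply Lemma~\ref{lem:dichotomy} with $D=B$ and $\beta^*=\beta_1$. We obtain
$\beta(B)\leq\beta_1$, and at least $1/3-1/12=1/4$ of the live tuples are middle
tuples with $x_{t,\beta(B)}(L_T\setminus B)\leq1/4$.

Take such a tuple. Split $L_T\setminus B$ by~\eqref{eq:split}, and add
$L_T\cap B$ to the first set of the split. Since $w(B\setminus F)\leq t$, this
gives $L_T=L^w\sqcup L^c$ with $w(L^w)\leq5t/4$ and
$c(L^c)\leq\beta_1/4<\sigma_T$. Lemma~\ref{lem:exchange} with $Z=\emptyset$
yields $w(Q\setminus\partial T)\leq5t/4$. Hence
\[
 x_{t,\beta_2}(F\setminus\partial T)
 \leq\frac{w(Q\setminus\partial T)}t+\frac{c(R\setminus\partial T)}{\beta_2}
 \leq\frac54+1<3.
\]

We can therefore apply Lemma~\ref{lem:dichotomy} again, with $D=\emptyset$ and
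$\beta^*=\beta_2$. We obtain $\beta(\emptyset)\leq\beta_2$, and at least $1/4$
of the live tuples are high tuples with $x_{t,\beta(\emptyset)}(L_T)\leq1/4$.
Each of them satisfies the hypotheses of Lemma~\ref{lem:refine} with
$\beta=\beta(\emptyset)$. Since $\partial T\neq F$, that lemma implies $t>1$. It
also shows that the refinement move preserves (V3) whenever it picks one of
these tuples, and the move does not affect (V1) or (V2). So the round is good
with probability at least $1/28$.
\end{proof}

\subsection{The witness theorem}

A family $\mathcal U$ of vertex sets \emph{supports} $F$ if it contains a chain
\begin{equation}\label{eq:chain}
 \emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k=V
\end{equation}
such that $F$ is the set of edges crossing the partition into the sets
$U_j\setminus U_{j-1}$. The algorithm in Figure~\ref{fig:alg} samples such a
family. It does not use the budget.

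\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{tabbing}
\quad\=\qquad\=\kill
\underline{\textsc{Sample-Witnesses}$(H,w,c,k)$}:\\
\>let $\Pi$ be the partition into single vertices, with all tuples live\\
\>$t\gets W$, \ $B\gets\emptyset$, \
  $\ell\gets\lceil\gamma^{-1}k\ln n\rceil+\lceil\log_4W\rceil$\\
\>let $\mathcal U$ consist of $V$ and all sets of at most $k-1$ vertices\\
\>while a live tuple exists and fewer than $\ell$ rounds have been performed:\\
\>\>perform one round\\
\>\>add all unions of at most $k-1$ blocks to $\mathcal U$\\
\>if no tuple is live, add the family from Lemma~\ref{lem:decode} to $\mathcal U$\\
\>return $\mathcal U$
\end{tabbing}
\end{minipage}}
\caption{Sampling a family that supports an efficient witness.}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:witness}
The algorithm in Figure~\ref{fig:alg} runs in time $n^{O(k)}(WN)^{O(1)}$ and
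returns at most $n^{O(k)}W^{O(1)}$ vertex sets. For each efficient solution, the
returned family supports its witness with probability at least
$n^{-O(k)}W^{-O(1)}$.
\end{theorem}
\begin{proof}
There are at most $\ell=O(k\log n+\log W)$ rounds, and thus at most $\ell$
colors. A round examines at most $n^{k-1}$ tuples, performs a binary search up
to $8c(E)$, and works with numbers of $O(N+\ell)$ bits. The bounds on time and
size now follow from Lemma~\ref{lem:decode}, because $2^\ell=n^{O(k)}W^{O(1)}$.

The initial state is valid. Call a valid state \emph{final} if it has no live
tuple or has a tuple with $\partial T=F$. No move increases $|\mathcal T|$ or
$t$. Among $\ell$ good rounds, at most $\lceil\log_4W\rceil$ are refinements.
The others reduce the number of live tuples to at most
\[
 n^{k-1}(1-\gamma)^{\gamma^{-1}k\ln n}<1.
\]
By Lemma~\ref{lem:round}, the algorithm therefore visits a final state with
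probability at least $(\gamma/7)^\ell=n^{-O(k)}W^{-O(1)}$.

If that state has a tuple with $\partial T=F$, then $\mathcal U$ contains $V$
and all unions of blocks of $T$, which include a chain for $P_T$. If it has no
live tuple, then $\mathcal U$ contains all unions of parts of $P$ by
Lemma~\ref{lem:decode}. In both cases $\mathcal U$ supports $F$.

Finally, a run makes $O(m\ell)$ random choices. Implementing each with
$O(\ell+\log m)$ bits of precision changes the distribution of the run by at
most $(\gamma/7)^\ell/2$ in total variation, which preserves the bound.
\end{proof}

\begin{remark}
A family $\mathcal U$ supports at most $|\mathcal U|^{k-1}$ witnesses. Summing
the probabilities in Theorem~\ref{thm:witness} shows that, for fixed $k$, the
number of witnesses of efficient solutions is polynomial in $n$ and $W$. This
count covers all budgets at once. By contrast, the example in the introduction
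has $W=O(n^2)$ and exponentially many near-minimum cuts under every truncation.
\end{remark}

\section{Applications}\label{sec:applications}

It remains to optimize over the witnesses supported by a family. Listing all
chains would put $k^2$ in the exponent, so we use dynamic programming. Both
algorithms below always return a solution within the budget, and their other
guarantees hold with probability at least $1-2^{-N}$.

\subsection{Exact interdiction}

\begin{theorem}\label{thm:exact}
Hypergraph $k$-cut interdiction can be solved exactly by a randomized algorithm
in time
\[
 n^{O(k)}\bigl(N\cdot\min\{W,\,b+1\}\bigr)^{O(1)}.
\]
In particular, unit costs or unit weights give time $n^{O(k)}N^{O(1)}$.
\end{theorem}
\begin{proof}
We first compute a collection of solutions that attains the pair $(w(Q),c(R))$
of every efficient solution. There are at most $W+1$ such pairs; fix one
efficient solution for each. Run the algorithm of Theorem~\ref{thm:witness}
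independently $n^{O(k)}W^{O(1)}N$ times, and let $\mathcal U$ be the union of
the outputs. With probability at least $1-2^{-N}$, it supports the witnesses of
all the fixed solutions.

For $U'\subsetneq U$, let $E(U',U)$ be the set of edges contained in $U$ that
meet both $U'$ and $U\setminus U'$. The witness of a chain~\eqref{eq:chain} is
the disjoint union of the sets $E(U_{j-1},U_j)$, since a crossing edge appears
exactly for the least $j$ such that $U_j$ contains it. For $0\leq a\leq W$, let
$g(U',U,a)$ be the least cost of deletions in $E(U',U)$ that leave weight
exactly $a$, or $\infty$ if this is impossible. The knapsack dynamic program
computes these values in $O(mW)$ operations for each pair $U',U$. Set
$f_0(\emptyset,0)=0$, let all other values of $f_0$ be $\infty$, and for
$U\in\mathcal U$ compute
\[
 f_j(U,a)=\min_{\substack{U'\in\mathcal U,\ U'\subsetneq U\\0\leq a'\leq a}}
 \bigl(f_{j-1}(U',a-a')+g(U',U,a')\bigr).
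\]
Then $f_k(V,a)$ is the least cost of a solution of weight $a$ whose witness is
supported by $\mathcal U$. Backtracking for each $a$ gives the desired
collection in time $n^{O(k)}(WN)^{O(1)}$. Add an arbitrary solution with no
deletions, and return the lightest solution of cost at most $b$. It is optimal
because~\eqref{eq:problem} has an efficient optimal solution.

For the bound in terms of $b$, replace each cost by $\min\{c(e),b+1\}$. This
does not change which deletion sets are affordable, and it makes the total cost
at most $m(b+1)$. Efficiency is preserved by exchanging the roles of $(w,Q)$ and
$(c,R)$. We may therefore compute the collection with these roles exchanged,
exchange them back, and select a solution as before. For unit costs we may
assume $b\leq m$.
\end{proof}

\subsection{The approximation scheme}

Since Theorem~\ref{thm:exact} allows arbitrary costs when the weights are small,
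the usual rounding for knapsack~\cite{IK} needs to change only the weights.

\begin{theorem}\label{thm:fpras}
Hypergraph $k$-cut interdiction has a randomized algorithm that finds a solution
of cost at most $b$ and weight at most $(1+\varepsilon)\opt$ in time
$n^{O(k)}(N/\varepsilon)^{O(1)}$. In particular, hypergraph connectivity
interdiction admits an FPRAS, as does hypergraph $k$-cut interdiction for every
fixed $k$.
\end{theorem}
\begin{proof}
Let $C=\lceil m^2/\varepsilon\rceil+m+1$. For each $\omega\in\{w(e):e\in E\}$,
put
\[
 \kappa=\varepsilon\omega/m,\qquad
 \hat w(e)=\min\{\lceil w(e)/\kappa\rceil,\ C\}.
\]
Solve the instance $(H,\hat w,c,b)$ by Theorem~\ref{thm:exact}, repeating if
necessary to make the failure probability at most $2^{-N}$. Return the solution
of least original weight among those found. The running time follows from
$\hat w(E)=O(m^3/\varepsilon)$, and every solution found has cost at most $b$.

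Let $Q^*$ be the retained set of an optimal solution. If $Q^*=\emptyset$, then
an optimum of any rounded instance also retains nothing. Otherwise consider
$\omega=\max_{e\in Q^*}w(e)$, so that $\omega\leq\opt\leq m\omega$. The retained
set $\hat Q$ of an optimum for this rounding satisfies
\[
 \hat w(\hat Q)\leq\hat w(Q^*)\leq\opt/\kappa+m<C.
\]
Thus no edge of $\hat Q$ has its weight capped at $C$, and
\[
 w(\hat Q)\leq\kappa\,\hat w(\hat Q)\leq\opt+\varepsilon\omega
 \leq(1+\varepsilon)\opt.\qedhere
\]
\end{proof}

\end{document}
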